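# Sharp identification and efficient estimation in the self-censoring model for multivariate missing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the self-censoring model, whether an outcome is missing may depend on its own value and on which other outcomes are missing, but not on their values. Li, Miao, Shpitser and Tchetgen Tchetgen showed that the model is identified under a completeness condition when the set of missingness patterns is upward closed. We give a necessary and sufficient condition, and describe all full-data laws that fit the observed data when it fails. These results extend to every pattern set that can be reached from the complete cases by deleting one outcome at a time, including monotone dropout. For arbitrary pattern sets, with outcomes that are continuous or have enough levels, a condition on the graph of patterns separates generic identification from no identification at all. Deciding whether one particular law is identified is, in general, coNP-hard. We also derive the efficient influence function that those authors left open, and construct a doubly robust estimator that attains the efficiency bound.

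*Keywords:* Bounded completeness; Doubly robust estimation; Missing not at random; Partial identification; Semiparametric efficiency.

## 1 Introduction

When the chance of observing an outcome depends on the outcome itself, the observed data do not in general determine its distribution. For a single outcome, a common remedy is a fully observed shadow variable together with a completeness condition (D'Haultfœuille, 2010). That setting is well understood. Miao et al. (2024) developed its efficiency theory, Li et al. (2023a) characterized the mean functionals that are identified without completeness, and Chen et al. (2026) obtained sharp bounds by linear programming.

Less is known when several outcomes can be missing. Baker et al. (1992), Glonek (1999) and Ma et al. (2003) studied categorical responses, and Brown (1990) studied normal ones. Nonparametric results mostly forbid an outcome from affecting its own missingness (Sadinle and Reiter, 2017; Nabi et al., 2020; Malinsky et al., 2022). Chen (2022) and Phung et al. (2025) used graphs whose vertices are missingness patterns to identify other models, also when some patterns never occur.

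Li et al. (2023b), hereafter LMST, introduced the self-censoring model, in which the outcomes act as shadow variables for one another. Their main theorem gives identification under two hypotheses. The first is completeness of each outcome given the others among the complete cases. The second is that the pattern set is upward closed, which excludes dropout. They also proposed doubly robust estimators and left the efficient influence function as an open problem. Since then, Wang et al. (2026) have given sufficient rank and completeness conditions for related models with two sequential outcomes, and Díaz (2026) has used the self-censoring model for longitudinal causal inference. We know of no converse to the theorem of LMST, and of no version for general pattern sets.

In this paper we determine when the self-censoring model is identified. Theorem 1 gives a necessary and sufficient condition under the model assumptions of LMST. Theorem 2 allows a much larger family of pattern sets and describes the whole identified set. Theorem 3 finds the pattern sets that permit identification at all, and Theorem 4 shows that the rank criterion of Theorem 2 has no tractable extension to every pattern set unless P = NP. Theorems 5 and 6 give the efficiency bound and an estimator that attains it. Proofs are in the Supplementary Material at the end.

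## 2 The self-censoring model

### 2.1 Model assumptions

Let $Y=(Y_1,\dots,Y_p)$, $p\ge2$, be the outcomes and $X$ the fully observed covariates. Let $R_i=1$ if $Y_i$ is observed and $R_i=0$ otherwise. We observe $W=(X,Y_{(R)},R)$, where $Y_{(r)}=(Y_i:r_i=1)$. Let $P$ be the law of $(X,Y,R)$, let $\mathcal R$ be the set of patterns with positive probability, and put $\Pi_r=P(R=r\mid X,Y)$. The patterns with everything observed, nothing observed and only $Y_j$ observed are written $1$, $0$ and $e_j$. The coordinatewise order is written $\preceq$. Equalities between random variables hold almost surely.

**Assumption 1.**

(i) *Self-censoring:* $R_i\perp\!\!\!\perp Y_{-i}\mid(X,Y_i,R_{-i})$ for every $i$.

(ii) *Positivity:* $1\in\mathcal R$, and there is a constant $c>0$, which may depend on the law, such that $\Pi_r\ge c$ for all $r\in\mathcal R$.

A law is *compatible* with $P$ if it satisfies Assumption 1 and gives $W$ the same distribution. We call $P$ *identified* if no other law is compatible with it.

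Regard $\mathcal R$ as a graph in which two patterns are joined by an *edge in direction $i$* if they differ only in coordinate $i$. When $r_i=0$, let $r^{+i}$ be $r$ with its $i$th entry changed to one. We distinguish two kinds of pattern set.

- $\mathcal R$ is *upward closed* if $r\in\mathcal R$ and $r_i=0$ imply $r^{+i}\in\mathcal R$. LMST assume this.
- $\mathcal R$ is *accessible* if every $r\in\mathcal R$ other than $1$ has $r^{+i}\in\mathcal R$ for at least one $i$ with $r_i=0$.

Upward closed sets and monotone dropout are both accessible. Some results also need a condition on the support.

**Assumption 2.** *Non-redundancy:* if bounded functions satisfy $\sum_i u_i(X,Y_i)=0$, then each $u_i(X,Y_i)$ is a function of $X$.

This holds whenever $Y$ has, given $X$, a positive density with respect to a product measure. A condition of this kind is implicit in the odds ratio factorization used by LMST, and Example 1 shows that their theorem needs one.

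### 2.2 Identification

For a function $v$ of $(X,Y)$, write $E_rv=E(v\mid X,Y_{(r)},R=r)$. Our arguments rest on the following lemma.

**Lemma 1.** *Suppose Assumption 1 holds.*

*(i) The compatible laws are exactly the laws $dP'=\rho_R(X,Y)\,dP$, where the $\rho_r$ are bounded above and away from zero and satisfy*

$$\rho_r/\rho_{r'}\ \text{ is a function of }(X,Y_i)\text{ for every edge }\{r,r'\}\text{ in direction }i,\tag{1}$$

$$E_r\rho_r=1\quad\text{for every }r\in\mathcal R.\tag{2}$$

*(ii) For every edge $\{r,r^{+i}\}$, the odds $o=\Pi_r/\Pi_{r^{+i}}$ is a function of $(X,Y_i)$, and for bounded $v$,*

$$E_rv=E_r(E_{r^{+i}}v)=\frac{E(ov\mid X,Y_{(r)},R=r^{+i})}{E(o\mid X,Y_{(r)},R=r^{+i})}.\tag{3}$$

Call the edge $\{r,r^{+i}\}$ *complete* if $h=0$ is the only bounded function $h(X,Y_i)$ with

$$E\{h(X,Y_i)\mid X,Y_{(r)},R=r^{+i}\}=0.\tag{4}$$

This is a bounded completeness condition on the observed data. For $r\ne1$, let $\mathcal B_r$ be the set of bounded random variables that equal a function of $(X,Y_i)$ for each $i$ with $r_i=0$.

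**Theorem 1.** *Suppose Assumption 1 holds and $\mathcal R$ is upward closed. Then $P$ is identified if and only if, for every $r\in\mathcal R\setminus\{1\}$, the only $h\in\mathcal B_r$ with $E_rh=0$ is $h=0$. Under Assumption 2, this is the case if and only if every edge at the pattern $1$ is complete.*

LMST require completeness for all square-integrable functions, which is a stronger property than bounded completeness (Mattner, 1993; Andrews, 2017). The main new content of Theorem 1 is the converse. Patterns with several missing outcomes give further, nonlinear, equations for the odds functions, and one might expect these to restore identification when completeness fails. They never do.

For other pattern sets, an outcome may have several odds functions. Delete all edges in direction $i$, and call the connected components that remain the *$i$-classes*. The coordinate $r_i$ is constant on each $i$-class. Write $C_i(r)$ for the $i$-class of $r$, and let $\mathcal C$ be the collection, over all $i$, of the $i$-classes on which $r_i=0$. For an $i$-class $C\in\mathcal C$, call $r\in C$ an *entry pattern* if $r^{+i}\in\mathcal R$, and put

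$$N_C=\{\text{bounded }h(X,Y_i):\ E_rh=0\text{ for all }r\in C\}.$$

**Theorem 2.** *Suppose Assumptions 1 and 2 hold and $\mathcal R$ is accessible.*

*(i) The compatible laws are exactly those given by*

$$\frac{dP'}{dP}=\prod_{C\in\mathcal C}\{1+\mathbb 1(R\in C)\,h_C\},\qquad h_C\in N_C,\quad \operatorname{ess\,inf}h_C>-1.\tag{5}$$

*Different choices of $(h_C)$ give different laws.*

*(ii) $P$ is identified if and only if, for every $i$ and every $i$-class $C\in\mathcal C$, the only bounded $h(X,Y_i)$ that satisfies (4) at all entry patterns of $C$ is $h=0$.*

Thus the identified set is parameterized by a product of convex sets, one for each class. The condition in (ii) pools the entry patterns of a class, and it can hold when none of their edges is complete (Example 3). For categorical variables it is a rank condition on the observed table.

When $\mathcal R$ is upward closed, each outcome that can be missing has one class in $\mathcal C$. Then (5) multiplies the itemwise odds $O_i=\Pi_{1-e_i}/\Pi_1$ by $1+h_i$, separately for each $i$. It leaves the ratios $\Pi_r/(\Pi_1\prod_{i:r_i=0}O_i)$ unchanged. So the association among the missingness indicators is identified without any completeness condition.

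**Corollary 1.** *Suppose the conditions of Theorem 2 hold and $m(X,Y)$ is integrable.*

*(i) $E(m)$ is identified if and only if $E\{m\prod_{C\in F}\mathbb 1(R\in C)h_C\}=0$ for all nonempty $F\subseteq\mathcal C$ and all $h_C\in N_C$.*

*(ii) Let $\mathcal R$ be upward closed and $A\subseteq\{1,\dots,p\}$. The law of $(X,Y_A)$ is unaffected by $h_i$ for $i\notin A$. It is identified if and only if the edges at $1$ with directions in $A$ are complete.*

In the upward closed case, the sharp bounds on $E\{m(X,Y_i)\}$ therefore solve linear programs in $h_i$ alone. This extends the single-outcome bounds of Chen et al. (2026).

### 2.3 Identification for arbitrary pattern sets

Call a pattern $r$ *determined* if $\rho_r=1$ for every compatible law. The pattern $1$ is always determined. The next lemma gives sufficient conditions for identification on any pattern set.

**Lemma 2.** *Under Assumptions 1 and 2, a pattern is determined if it has (a) a determined neighbour below it, or (b) a determined neighbour above it, joined to it by a complete edge, or (c) two determined neighbours.*

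We now ask which pattern sets permit identification. Suppose there are no covariates, and the outcomes all take values in $\{1,\dots,K\}$ or all take values in $[0,1]$. Let $\mathcal L$ be the linear space of arrays $\ell=\{\ell_r(y)\}_{r\in\mathcal R}$ of bounded functions such that $\ell_r-\ell_{r'}$ depends only on $y_i$ across each edge in direction $i$. The law $P_\ell$ with density proportional to $\exp\ell_r(y)$ satisfies Assumptions 1 and 2.

For finite $K$, a property is *generic* if it holds outside a Lebesgue null subset of $\mathcal L$. For continuous outcomes, it is generic if, for each $B>0$, it holds outside a meagre subset of the complete metric space $\mathcal L_B=\{\ell\in\mathcal L:|\ell_r|\le B\}$ with the $L^1$ metric. Consider two conditions.

- (C1) The graph $\mathcal R$ is connected.
- (C2) Either $0\notin\mathcal R$, or at least two neighbours of $0$ have a neighbour other than $0$.

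**Theorem 3.** *Let $1\in\mathcal R$, and let the outcomes be continuous or have $K\ge\max(3,p)$ levels. If (C1) and (C2) hold, then $P_\ell$ is generically identified. Otherwise no $P_\ell$ is identified.*

*For connected $\mathcal R$, the same dichotomy holds for every $K\ge3$. It also holds for $K=2$, with "generically" replaced by "for a set of $\ell$ of positive measure".*

Conditions (C1) and (C2) are thus the exact replacement for upward closure. It is natural to ask whether the linear criterion of Theorem 2 also extends to all such sets, so that individual laws could be checked. It does not.

**Theorem 4.** *Let $p=4$ and $\mathcal R=\{1111,0111,0011,0001,1001\}$. Given integers $d_1,\dots,d_n$, one can construct in polynomial time a law with categorical outcomes and rational probabilities that satisfies Assumptions 1 and 2 and has the following property. Its compatible laws correspond one-to-one to the sets $I\subseteq\{1,\dots,n\}$ with $\sum_{k\in I}d_k=0$. Consequently, deciding identification from the observed-data table is coNP-hard.*

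This pattern set satisfies (C1) and (C2), and only one of its patterns violates accessibility. Taking $(d_1,d_2)=(1,-1)$ gives an identified set with exactly two elements, which cannot happen in Theorem 2.

## 3 Estimation

### 3.1 Parameterization

Let $\psi$ solve $E\{m(X,Y;\psi)\}=0$, with $D=\partial E(m)/\partial\psi^{\rm T}$ nonsingular. As in LMST, we use the odds ratio parameterization of Chen (2007),

$$f(y,r\mid x)\propto {\rm OR}(y,r\mid x;\gamma)\,f(y\mid x,R=1;\beta)\,\theta_r(x;\alpha),\qquad {\rm OR}(y,1\mid x)=\theta_1(x)=1.\tag{6}$$

Here $\theta_r$ is the baseline odds of pattern $r$ against the complete cases. In LMST, ${\rm OR}=\prod_i\Gamma_i(x,y_i;\gamma_i)^{1-r_i}$. For a general connected pattern set there is one such factor for each class not containing $1$. This section applies to any $\mathcal R$ under Assumption 1.

In model $\mathcal M_r$, the models for ${\rm OR}$ and $\theta$ are correct and the law of $(X,Y)$ is unrestricted. In model $\mathcal M_y$, the models for ${\rm OR}$ and $f(y\mid x,R=1)$ are correct and the law of $(X,R)$ is unrestricted. LMST asked for an estimator that is efficient in $\mathcal M_r\cup\mathcal M_y$.

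### 3.2 Efficiency bound

Let $A_Y$, $A_R$ and $A_W$ denote conditional expectation given $(X,Y)$, $(X,R)$ and $W$. Put $Q=A_W-A_R$. On the space $H=\{a(X,Y)\in L^2:E(a\mid X)=0\}$, define

$$Ma=A_YQa=\sum_{r\in\mathcal R}\Pi_r\{E_ra-E(a\mid X,R=r)\}.$$

For square-integrable $m(X,Y)$ and $u(X,Y,R)$, put $v=m-A_Y(A_Rm+Qu)$, which lies in $H$. For $k=0,1,\dots$, define the observed-data function

$$T_k(m,u)=A_Rm+Qu+Q\sum_{j=0}^{k-1}(I-M)^jv+\frac{\mathbb 1(R=1)}{\Pi_1}(I-M)^kv.\tag{7}$$

For $k=\infty$, sum the whole series and omit the last term. Inverting such an operator by successive approximation goes back to Robins et al. (1994). The last term in (7) corrects the truncation, so that the following identities hold exactly for every $k$.

**Lemma 3.** *The operator $M$ is self-adjoint on $H$, with $cI\le M\le I$. For $0\le k\le\infty$,*

$$A_YT_k(m,u)=m,\qquad A_RT_k(m,u)=A_Rm.\tag{8}$$

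*Moreover, $\|T_k-T_\infty\|_2\le c^{-1/2}(1-c)^k\|v\|_2$.*

Let $s=\partial\log{\rm OR}(Y,R\mid X;\gamma)/\partial\gamma$. Applying (7) to each coordinate, put

$$S_k=T_k(0,s),\qquad \phi_k=T_k(m,0),\qquad \mathcal I=E(S_\infty S_\infty^{\rm T}),\qquad J=E\{(m-\phi_\infty)s^{\rm T}\}.$$

**Theorem 5.** *Let $P\in\mathcal M_r\cap\mathcal M_y$ satisfy Assumption 1 and conditions (R1) and (R4) of the Supplementary Material, and let $\mathcal I$ be nonsingular. The efficient influence functions for $\gamma$ and $\psi$ in $\mathcal M_r\cup\mathcal M_y$ are*

$$\mathcal I^{-1}S_\infty\qquad\text{and}\qquad -D^{-1}(\phi_\infty+J\mathcal I^{-1}S_\infty).$$

*In particular, every regular asymptotically linear estimator of $\psi$ has asymptotic variance at least*

$$D^{-1}\{E(\phi_\infty\phi_\infty^{\rm T})+J\mathcal I^{-1}J^{\rm T}\}(D^{-1})^{\rm T}.$$

The matrix $\mathcal I$ is singular exactly when some $t\neq0$ makes $E_r(t^{\rm T}s)$ a function of $X$ for every $r$. No completeness condition is otherwise needed. For categorical outcomes, $M$ is a finite matrix for each $x$, and the series is evaluated by one matrix inversion.

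### 3.3 Doubly robust estimator

Compute $S_k$ and $\phi_k$ under the working law (6); they do not involve the distribution of $X$. With $\hat E$ the empirical mean, let $(\hat\alpha_k,\hat\beta_k,\hat\gamma_k,\hat\psi_k)$ solve

$$\begin{gathered}\hat E\sum_{r\ne1}\{\mathbb 1(R=1)\,\theta_r(X)\,{\rm OR}(Y,r\mid X)-\mathbb 1(R=r)\}\frac{\partial\log\theta_r(X)}{\partial\alpha}=0,\\ \hat E\Big\{\mathbb 1(R=1)\frac{\partial\log f(Y\mid X,R=1)}{\partial\beta}\Big\}=0,\qquad \hat ES_k=0,\qquad \hat E\phi_k=0.\end{gathered}\tag{9}$$

**Theorem 6.** *Suppose Assumption 1 and conditions (R1)–(R4) hold.*

*(i) For each $0\le k\le\infty$, the equations (9) have a sequence of roots along which $(\hat\gamma_k,\hat\psi_k)$ is consistent and asymptotically normal in $\mathcal M_r\cup\mathcal M_y$.*

*(ii) In $\mathcal M_r\cap\mathcal M_y$ with $\mathcal I$ nonsingular, $(\hat\gamma_\infty,\hat\psi_\infty)$ attains the bounds of Theorem 5. The asymptotic variance of $(\hat\gamma_k,\hat\psi_k)$ exceeds them by $O\{(1-c)^{2k}\}$ as $k\to\infty$.*

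For finite $k$, the estimating functions are closed-form expressions in finitely many conditional expectations. Truncation costs a geometrically small amount of efficiency and no robustness. The mechanism behind the double robustness is the usual one for odds ratio models (Chen, 2007; Tchetgen Tchetgen et al., 2010).

## 4 Examples

**Example 1 (redundant outcomes).** Let $Y_1=Y_2$ be a nondegenerate binary variable, with no covariates and all four patterns. Every positive mechanism is self-censoring, and each outcome is complete given the other. But $h=Y_1-E(Y_1\mid R=0)$ belongs to $\mathcal B_0$ and has $E_0h=0$. By Theorem 1, the law is not identified.

**Example 2 (dropout).** Suppose $Y_1$ is always observed and a unit may drop out after any visit. Self-censoring says that, for $i\ge2$, the odds of last being seen at visit $i-1$ rather than visit $i$ depends only on $(X,Y_i)$. Each $i\ge2$ has one class in $\mathcal C$, with one entry pattern. Under Assumption 2, the law is identified if and only if each such $Y_i$ is boundedly complete given $(X,Y_1,\dots,Y_{i-1})$ among the units last seen at visit $i$.

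**Example 3 (pooling).** Let $\mathcal R=\{111,101,110,001,010,000\}$, with $R$ independent of $Y$. Let $Y_1$ be uniform on $\{1,2,3\}$. Given $Y_1$, let $Y_2$ and $Y_3$ be independent binary variables with success probabilities $1/4+\mathbb 1(Y_1=1)/2$ and $1/4+\mathbb 1(Y_1=2)/2$.

The edges at $111$ are complete, which settles the classes of $Y_2$ and $Y_3$. The class of $Y_1$ has entry patterns $001$ and $010$. Neither edge is complete, because a binary variable cannot separate three levels. Together, however, the equations $E\{h(Y_1)\mid Y_2\}=E\{h(Y_1)\mid Y_3\}=0$ force $h=0$. So the law is identified.

## 5 Discussion

For accessible pattern sets, identification in the self-censoring model is a linear problem, and Theorem 2 solves it for all outcome spaces satisfying Assumption 2. For other pattern sets, Theorem 3 gives the generic answer and Theorem 4 limits what can be said about individual laws.

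Theorem 3 does not cover disconnected pattern sets with fewer than $p$ levels per outcome, or outcomes with unequal numbers of levels. The efficiency result is local: like the estimators of LMST, ours need a correct odds ratio model, and the bound is attained when both baseline models are also correct. We have not studied their finite-sample behaviour.

## Supplementary Material

### S1 Proofs of Lemmas 1 and 2 and Theorem 1

By positivity, the laws of $(X,Y)$ in the different patterns have the same null sets.

*Proof of Lemma 1.* Fix a value of $R_{-i}$. If both of its extensions $r$ and $r^{+i}$ lie in $\mathcal R$, the conditional probability that $R_i=0$ given $(X,Y,R_{-i})$ is $\Pi_r/(\Pi_r+\Pi_{r^{+i}})$. If only one does, it is $0$ or $1$. So, under positivity, self-censoring holds if and only if $\Pi_r/\Pi_{r^{+i}}$ is a function of $(X,Y_i)$ on every edge.

Compatible laws share the set $\mathcal R$ and the measure $\mu$ of $(X,Y)$ on $\{R=1\}$. Under $P$, the measure of $(X,Y)$ on $\{R=r\}$ is $(\Pi_r/\Pi_1)\mu$. A compatible law therefore has density $\rho_r=(\Pi'_r/\Pi'_1)/(\Pi_r/\Pi_1)$, which is bounded above and away from zero and satisfies (1). Equation (2) says exactly that the law of $W$ is unchanged. Conversely, given such $\rho_r$, (2) makes $P'$ a probability law with the same distribution of $W$. Its propensities $\Pi'_r\propto\rho_r\Pi_r$ satisfy Assumption 1 by (1).

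For (ii), the law of $(X,Y)$ given $R=r$ has density proportional to $o$ with respect to its law given $R=r^{+i}$. This gives the last expression in (3). Since $o$ is a function of $(X,Y_{(r^{+i})})$, the conditional law of $Y$ given these variables is the same in both patterns. Iterated expectation now gives $E_rv=E_r(E_{r^{+i}}v)$. ∎

Multiplication by $o$ is a bijection on the bounded functions of $(X,Y_i)$. So, by (3), the edge $\{r,r^{+i}\}$ is complete if and only if $E_rh=0$ forces $h=0$ for bounded $h(X,Y_i)$.

*Proof of Lemma 2.* If $r$ has a determined neighbour in direction $i$, then $\rho_r$ is a function of $(X,Y_i)$ by (1). In case (a), $Y_i$ is observed in pattern $r$, so $\rho_r=E_r\rho_r=1$. In case (b), $E_r(\rho_r-1)=0$ and completeness give $\rho_r=1$. In case (c), the two neighbours lie in different directions, so $\rho_r$ is a function of $X$ by Assumption 2. Again $\rho_r=E_r\rho_r=1$. ∎

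*Proof of Theorem 1.* Suppose $P'\ne P$ is compatible. Choose $r$ with $\rho_r\ne1$ and with as few missing outcomes as possible. Then $r\neq1$, and $\rho_{r^{+i}}=1$ whenever $r_i=0$. By (1) and (2), $h=\rho_r-1$ is a nonzero element of $\mathcal B_r$ with $E_rh=0$.

Conversely, take such an $h$, scaled so that $|h|\le1/2$. Put $\rho_{r'}=1+h$ if $r'\preceq r$, and $\rho_{r'}=1$ otherwise. An edge with exactly one endpoint in $\{r':r'\preceq r\}$ has a direction $i$ with $r_i=0$, so (1) holds. If $r'\in\mathcal R$ and $r'\preceq r$, all patterns between them lie in $\mathcal R$. Repeated use of (3) then gives $E_{r'}h=0$, so (2) holds. Hence $P$ is not identified.

Under Assumption 2, if $r$ has two or more missing outcomes, then $\mathcal B_r$ contains only functions of $X$ and the condition at $r$ is automatic. If $r$ has one missing outcome, the condition is completeness of the edge $\{r,1\}$. ∎

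### S2 Proofs of Theorem 2 and Corollary 1

**Lemma S1.** *Suppose $\mathcal R$ is connected and Assumptions 1 and 2 hold. Let the $\rho_r$ be bounded above and away from zero and satisfy (1), with $\rho_1=1$. Then*

$$\rho_r=\kappa_r(X)\prod_{i=1}^p a_{C_i(r)}(X,Y_i),\tag{S1}$$

*where all factors are bounded above and away from zero, and $a_C=1$ if $1\in C$. Each $a_C$ is unique up to a factor depending only on $X$.*

*Proof.* Summing along a path from $1$ to $r$ gives $\log\rho_r=\log\kappa_r(X)+\sum_iu_{r,i}(X,Y_i)$ with bounded terms. We may normalize so that $E(u_{r,i}\mid X)=0$, and Assumption 2 then makes the representation unique. Across an edge in direction $j$, $\log\rho_r$ changes by a function of $(X,Y_j)$. By uniqueness, $u_{r,i}$ does not change for $i\ne j$. So $u_{r,i}$ depends on $r$ only through $C_i(r)$, and it vanishes on $C_i(1)$. ∎

*Proof of Theorem 2.* By accessibility, one can climb from any $r$ to $1$ by restoring one outcome at a time. This has two consequences. If $r_i=1$, then $r\in C_i(1)$. If $r_i=0$, then $r$ is reached from an entry pattern of $C_i(r)$ by descending along edges inside $C_i(r)$.

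*The laws (5) are compatible.* Let $\rho_r=\prod_{i:r_i=0}(1+h_{C_i(r)})$. The endpoints of an edge $\{r,r^{+i}\}$ have the same $j$-class for each $j\neq i$. Thus

$$\rho_r=\rho_{r^{+i}}(1+h_C),\qquad C=C_i(r).$$

This gives (1), and it shows that $P'$ determines each $h_C$. Since $h_C$ is observed in pattern $r^{+i}$, (3) gives

$$E_r\rho_r=E_r\{(1+h_C)\,E_{r^{+i}}\rho_{r^{+i}}\}.$$

Induction on the number of missing outcomes now yields $E_r\rho_r=E_r(1+h_C)=1$.

*Every compatible law has the form (5).* Write its density as in (S1). Let $r$ be an entry pattern of an $i$-class $C\in\mathcal C$. Then $\rho_r=\rho_{r^{+i}}a_C\,\kappa_r/\kappa_{r^{+i}}$, so (2) and (3) give

$$1=(\kappa_r/\kappa_{r^{+i}})\,E_ra_C.\tag{S2}$$

Hence $E_ra_C$ is a function of $X$ at entry patterns.

If $E_{r'}a_C$ is a function of $X$ and $r$ is a neighbour below $r'$, then $E_ra_C=E_{r'}a_C$ by (3). It follows first that $E_ra_C$ is a function of $X$ for every $r\in C$. It then follows that this function agrees across each edge inside $C$. As $C$ is connected, it is a single function $\lambda_C(X)$.

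Divide $a_C$ by $\lambda_C$ and absorb the change into the $\kappa_r$. Then $h_C=a_C-1\in N_C$. Equation (S2) now gives $\kappa_r=\kappa_{r^{+i}}$ on every edge, so $\kappa_r=\kappa_1=1$. This proves (i).

*Part (ii).* By (i), $P$ is identified if and only if every $N_C$ is $\{0\}$. By (3), $h\in N_C$ as soon as $E_rh=0$ at the entry patterns of $C$. Apply Lemma S1 to the ratios $\Pi_r/\Pi_1$, and call the class factors $O_C$. At each entry pattern of $C$, the odds $\Pi_r/\Pi_{r^{+i}}$ equals $O_C$ times a function of $X$. By (3), $h\in N_C$ if and only if $hO_C$ satisfies (4) at all entry patterns. Multiplication by $O_C$ is a bijection on the bounded functions of $(X,Y_i)$, so (ii) follows. ∎

*Proof of Corollary 1.* Replace each $h_C$ in (5) by $t_Ch_C$, with $t_C$ small. The mean of $m$ becomes a polynomial in $(t_C)$. Its nonconstant coefficients are the expectations in (i), which proves (i).

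For (ii), let $m$ depend only on $(X,Y_A)$, and consider a coefficient that involves $h_i$ with $i\notin A$. If $r_i=0$, then $\Pi_r/\Pi_{1-e_i}$ is a product of edge odds in directions other than $i$, so it is a function of $(X,Y_{-i})$. The coefficient therefore has the form $E\{\mathbb 1(R=1-e_i)\,h_i\,\xi(X,Y_{-i})\}$, which is zero. This proves the first claim and sufficiency. Conversely, suppose the edge at $1$ in a direction $i\in A$ is not complete. Then there is a nonzero admissible $h_i$. Using it alone in (5) changes the mean of $h_i(X,Y_i)$ by $E\{\mathbb 1(R_i=0)h_i^2\}>0$. ∎

### S3 Proof of Theorem 3

*Step 1: failure of (C1).* Let $\mathcal D$ be a component of $\mathcal R$ that does not contain $1$. It suffices to find a bounded $h(y)\ne0$ with $E_rh=0$ for all $r\in\mathcal D$. Then $\rho_r=1+\varepsilon h\,\mathbb 1(r\in\mathcal D)$ satisfies (1) and (2) for small $\varepsilon$.

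Every pattern in $\mathcal D$ has at least two missing outcomes. For $K\ge p$, the number of linear constraints on $h\in\mathbb R^{K^p}$ is therefore at most

$$\sum_{j\ge2}\binom pjK^{p-j}\le K^p\sum_{j\ge2}\frac{(p/K)^j}{j!}\le(e-2)K^p<K^p,$$

so a nonzero solution exists.

For continuous outcomes, fix $r_0\in\mathcal D$. Following paths in $\mathcal D$ gives $e^{\ell_r}=e^{\ell_{r_0}}\prod_iu_{r,i}(y_i)$ with bounded $u_{r,i}$. For each $i$, choose a bounded $h_i\neq0$ that is orthogonal in $L^2[0,1]$ to the finitely many $u_{r,i}$. Then $h=e^{-\ell_{r_0}}\prod_ih_i(y_i)$ works, because integration over any missing coordinate gives zero.

*Step 2: (C1) holds and (C2) fails.* By connectivity and $p\ge2$, exactly one neighbour $e_j$ of $0$ has a neighbour other than $0$. Take a nonconstant $a(y_j)$ that is bounded above and away from zero. Put $\rho_r=a/E_ra$ for $r=0$ and for all $r=e_k\in\mathcal R$ with $k\ne j$. Put $\rho_r=1$ otherwise. The only edges affected are those at $0$, and (1) holds on each of them. Equation (2) holds by construction. Since $\rho_0\ne1$, the law is not identified. This step applies to continuous outcomes and to every $K\ge2$.

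*Step 3: (C1) and (C2) hold, and $K$ is finite.* Consider an edge $\{r,r^{+i}\}$ with $r\ne0$, and choose $j$ with $r_j=1$. The edge is complete if the $K\times K$ table of $(Y_i,Y_j)$ in pattern $r^{+i}$ is nonsingular. Its determinant is analytic in $\ell$, and it is nonzero when every $\ell_{r'}(y)$ equals $\mathbb 1(y_i=y_j)$. So for almost every $\ell$, all such edges are complete. Fix such an $\ell$.

By Lemma 2(a) and (b), every nonzero neighbour of a determined pattern is determined. It remains only to show that $0$ is determined when $0\in\mathcal R$.

By (C1), some $e_j\in\mathcal R$ is joined to $1$ by a path avoiding $0$, so $e_j$ is determined. By (C2), there are $k\ne j$ and $l\ne k$ with $e_k,\,e_k+e_l\in\mathcal R$. If $l=j$, then $e_k$ is determined, and Lemma 2(c) applies to $0$.

Otherwise $j,k,l$ are distinct. Along the path $e_j,\,0,\,e_k,\,e_k+e_l$, condition (1) gives $\rho_0=a(y_j)$ and $\rho_{e_k+e_l}=a(y_j)b(y_k)b'(y_l)$. Let $q(y_j\mid y_k,y_l)$ be the conditional distribution of $Y_j$ in pattern $e_k+e_l$. Then (2) implies that

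$$\Big(\sum_{y_j}a(y_j)\,q(y_j\mid y_k,y_l)\Big)_{y_k,y_l}\quad\text{is a matrix of rank one.}\tag{S3}$$

If (S3) forces the positive vector $a$ to be constant, then $\rho_0=1$ and we are done.

Let $K\ge3$, and normalize $a$ to have sum one. The pairs consisting of a nonconstant $a$ and a positive rank-one matrix form a set of dimension $(K-1)+(2K-1)$. Given such a pair, each of the $K^2$ vectors $q(\cdot\mid y_k,y_l)$ is confined to an affine space of dimension $K-2$. So the $q$ for which (S3) has a nonconstant solution form a semialgebraic set of dimension at most $3K-2+K^2(K-2)$. This is less than the full dimension $K^2(K-1)$, because $(K-1)(K-2)>0$.

The map $\ell\mapsto q$ is a surjective submersion, since adding the same function of $(y_j,y_k,y_l)$ to every $\ell_r$ tilts $q$ arbitrarily. Hence the exceptional $\ell$ form a null set.

Let $K=2$. Code $y_j=\pm1$, write $a\propto1+ty_j$ with $|t|<1$, and let $m_{11},m_{12},m_{21},m_{22}$ be the four conditional means of $Y_j$ under $q$. Then (S3) reads

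$$t\,\{(m_{11}+m_{22}-m_{12}-m_{21})+t\,(m_{11}m_{22}-m_{12}m_{21})\}=0.$$

This forces $t=0$ whenever the first parenthesis is larger than the second in absolute value. That condition defines a nonempty open set of $\ell$.

*Step 4: (C1) and (C2) hold, and the outcomes are continuous.* Let $F_n$ be the set of $\ell\in\mathcal L_B$ for which some $\rho$ of the form (S1) has the following properties:

- all $\kappa_r$ and $a_C$ take values in $[1/n,n]$, and $\int a_C=1$;
- $\int(\rho_r-1)\,e^{\ell_r}\,\xi(y_{(r)})\,dy=0$ for all $r$ and all bounded $\xi$;
- the average of some $a_C$ over some dyadic interval of length $2^{-n}$ differs from one by at least $1/n$.

If $P_\ell$ is not identified, Lemmas 1 and S1 give a compatible $\rho$ with some $a_C\neq1$, so $\ell\in F_n$ for all large $n$. We show that each $F_n$ is closed and has empty interior.

Let $\ell^{(\nu)}\in F_n$ converge to $\ell$. Along a subsequence, the constants $\kappa_r^{(\nu)}$ converge, the functions $a_C^{(\nu)}$ converge weak-* in $L^\infty[0,1]$, and the class and interval in the third property are fixed. Then $\rho^{(\nu)}_r$ converges weak-* to the product of the limits. Indeed, the sequence is bounded, and product test functions span a dense subspace of $L^1([0,1]^p)$. Also $e^{\ell_r^{(\nu)}}\to e^{\ell_r}$ in $L^1$. All three properties pass to the limit, so $F_n$ is closed.

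Now take any $\ell\in\mathcal L_B$ and average it over dyadic cubes of side $2^{-N}$, where $N\ge\max(n,2)$. The result lies in $\mathcal L_B$ and tends to $\ell$ as $N\to\infty$. It is an array for the categorical model with $K=2^N$. By Step 3, after shrinking and perturbing it slightly, we obtain a step array $\ell'\in\mathcal L_B$ whose categorical law is identified.

Suppose $\ell'\in F_n$. Replace each $a_C$ by its averages over the dyadic intervals of length $2^{-N}$. The resulting $\rho$ satisfies (1) and (2) for the categorical law, so it equals one. By uniqueness in Lemma S1, all these averages equal one. This contradicts the third property. Hence $F_n$ has empty interior, and $\bigcup_nF_n$ is meagre. ∎

### S4 Proof of Theorem 4

On $\{0,\dots,n\}$, put $\chi_k(y)=(n+1)\{\mathbb 1(y=k)-\mathbb 1(y=0)\}$ for $k=1,\dots,n$. Let $G_0=0$, and let $G_1,\dots,G_{2n+1}$ be the functions

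$$\chi_k(y_2)-\chi_k(y_3),\qquad \chi_k(y_2)\{\chi_k(y_3)-1\}\quad(k=1,\dots,n),\qquad \sum_kd_k\chi_k(y_2),$$

all multiplied by one positive rational number so that $|G_z|\le1/2$.

Let $Y_2,Y_3,Y_4$ be independent and uniform, the first two on $\{0,\dots,n\}$ and the last on $\{0,\dots,2n+1\}$. Each $G_z(Y_2,Y_3)$ has mean zero. Let $Y_1=\pm1$ with conditional probabilities $\{1\pm G_{Y_4}(Y_2,Y_3)\}/2$. Let $R$ be uniform on $\mathcal R$ and independent of $Y$. This law satisfies Assumptions 1 and 2 and is computable in polynomial time.

The graph $\mathcal R$ is a path. So (1), together with $\rho_1=1$, says exactly that

$$\rho_{0111}=a(y_1),\quad \rho_{0011}=a(y_1)u(y_2),\quad \rho_{0001}=a(y_1)u(y_2)w(y_3),\quad \rho_{1001}=b(y_1)u(y_2)w(y_3)$$

for positive functions $a,u,w,b$. We now impose (2), one pattern at a time.

At $0111$ it gives $a=1$, because the conditional law of $Y_1$ takes at least two values. At $0011$ and $0001$ it gives $Eu=Ew=1$. At $1001$ it reads

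$$b(y_1)\,[1+y_1E\{u(Y_2)w(Y_3)G_z(Y_2,Y_3)\}]=1\quad\text{for all }y_1,z.$$

Taking $z=0$ gives $b=1$. The remaining conditions are $E(uwG_z)=0$ for all $z$.

Put $s_k=u(k)-u(0)$ and $t_k=w(k)-w(0)$. These conditions become

$$s_k=t_k,\qquad s_kt_k=s_k\quad(k=1,\dots,n),\qquad \sum_kd_ks_k=0.$$

Thus $s=t$ is the indicator vector of a zero-sum set $I$. Conversely, each such $I$ gives a unique positive $u=w$ with mean one, namely $u(0)=1-|I|/(n+1)$ and $u(k)=u(0)+s_k$. The empty set gives $P$.

So $P$ is identified if and only if there is no nonempty zero-sum set. Deciding whether positive integers have a subset with a given positive sum is NP-complete (Garey and Johnson, 1979). Appending the negative of the target reduces that problem to finding a nonempty zero-sum set. ∎

### S5 Proofs of Lemma 3 and Theorems 5 and 6

Write $\vartheta=(\alpha,\beta,\gamma,\psi)$. We use the following regularity conditions.

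- (R1) The working laws satisfy positivity, have the same null sets as $P$, and make $m$ and $s$ square integrable.
- (R2) If a baseline model is wrong, the population version of its equation in (9) has a root at the true $\gamma$. Let $\vartheta^*$ consist of this root and the true values of the other parameters.
- (R3) The estimating function in (9) is twice continuously differentiable near $\vartheta^*$, with second derivatives bounded by an integrable function. At $\vartheta^*$ it is square integrable, and its expected derivative exists and is nonsingular.
- (R4) At a law in $\mathcal M_r\cap\mathcal M_y$, the path (6) in $\gamma$, with everything else fixed, is differentiable in quadratic mean with score $s-E(s\mid X)$. Along it, the expectations of $m$, $S_k$ and $\phi_k$ may be differentiated under the integral. The functional $\psi$ is pathwise differentiable with full-data influence function $-D^{-1}m$.

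*Proof of Lemma 3.* Since $(X,R)$ is a function of $W$, the operator $Q$ is an orthogonal projection. Also $E(Qu\mid X)=0$ for every $u$, so $M$ maps $H$ into $H$. For $a,a'\in H$ we have $\langle a',Ma\rangle=\langle Qa',Qa\rangle$. Thus $M$ is self-adjoint and $M\le I$. Keeping only the complete cases gives

$$\|Qa\|_2^2\ge E[\Pi_1\{a-E(a\mid X,R=1)\}^2]\ge c\,E\{{\rm var}(a\mid X)\}=c\|a\|_2^2.$$

Hence $\|I-M\|\le1-c$, and $\sum_j(I-M)^j=M^{-1}$.

For $g\in H$, put $Lg=\mathbb 1(R=1)g/\Pi_1$. Then $A_YLg=g$ and $A_RLg=0$. Since $A_RQ=0$ and $M\sum_{j<k}(I-M)^j+(I-M)^k=I$, we obtain (8).

Finally, let $g=(I-M)^kv$. Then $T_k-T_\infty=Lg-QM^{-1}g$. This difference is annihilated by $A_Y$ and $A_R$, so it is orthogonal to $QM^{-1}g$. Its norm is therefore at most $\|Lg\|_2\le c^{-1/2}(1-c)^k\|v\|_2$. ∎

*Proof of Theorem 5.* Let $\Lambda=\{A_Wa+b:\ a\in L^2(X,Y),\ b\in L^2(X,R)\}$. A function of $W$ is orthogonal to $\Lambda$ if and only if $A_Y$ and $A_R$ both annihilate it. By (7) and (8), coordinatewise,

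$$\phi_\infty\in\Lambda,\qquad S_\infty-A_Ws\in\Lambda,\qquad S_\infty\perp\Lambda.$$

In particular, $E(S_\infty s^{\rm T})=\mathcal I$.

For bounded mean-zero $a(X,Y)$, the path $(1+\varepsilon a)\,dP$ leaves the propensities unchanged, so it lies in $\mathcal M_r$. For bounded mean-zero $b(X,R)$, the path $(1+\varepsilon b)\,dP$ leaves the law of $Y$ given $(X,R)$ unchanged, so it lies in $\mathcal M_y$. The path in $\gamma$ lies in both. By (6), every full-data score in either model lies in the closed span of the scores of these three kinds of path.

An observed-data score is the image under $A_W$ of the full-data score. An asymptotically linear estimator is regular exactly when the covariance of its influence function with each score equals the derivative of the parameter along that path (Newey, 1990, Theorem 2.2). With $\tilde m=-D^{-1}m$, the influence functions $\varphi$ for $\psi$ are therefore characterized by

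$$A_Y\varphi=\tilde m,\qquad A_R\varphi=A_R\tilde m,\qquad E\{(\varphi-\tilde m)s^{\rm T}\}=0.\tag{S4}$$

The function $\varphi^*=-D^{-1}(\phi_\infty+J\mathcal I^{-1}S_\infty)$ satisfies (S4), by (8) and the definition of $J$. Its coordinates lie in $\Lambda+{\rm span}(A_Ws)$. The difference of any two solutions of (S4) is orthogonal to this space. So every solution satisfies

$${\rm var}(\varphi)={\rm var}(\varphi^*)+{\rm var}(\varphi-\varphi^*).\tag{S5}$$

The stated bound follows because $\phi_\infty\perp S_\infty$. For $\gamma$, the conditions are $A_Y\varphi=A_R\varphi=0$ and $E(\varphi s^{\rm T})=I$. The same argument gives $\mathcal I^{-1}S_\infty$.

We also verify the remark after the theorem. We have $t^{\rm T}S_\infty=Q(t^{\rm T}s+a)$ for some $a\in H$, and $s=0$ on $\{R=1\}$. If $t^{\rm T}S_\infty=0$, the complete cases show that $a$ is a function of $X$. Hence $a=0$ and $Q(t^{\rm T}s)=0$. Conversely, $Q(t^{\rm T}s)=0$ gives $t^{\rm T}S_\infty=0$ by (7). ∎

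*Proof of Theorem 6.* Under (6), the operator $A_Y$ depends only on $(\alpha,\gamma)$, and $A_R$ depends only on $(\beta,\gamma)$. In $\mathcal M_r$, the first identity in (8) therefore holds under the true law for any $\beta$. In $\mathcal M_y$, the second holds under the true law for any $\alpha$. In either case, at the true $\gamma$,

$$E(S_k)=0,\qquad E(\phi_k)=E\{m(X,Y;\psi)\}.\tag{S6}$$

The equation for a correctly specified baseline model is unbiased. So $\vartheta^*$ solves the population version of (9). Under (R3), Theorems 5.41 and 5.42 of van der Vaart (1998) give a sequence of roots that converges to $\vartheta^*$ and is asymptotically linear. This proves (i).

Now let $P\in\mathcal M_r\cap\mathcal M_y$. By (S6), the expected derivatives of $S_k$ and $\phi_k$ with respect to $\alpha$ and $\beta$ vanish. Their expected derivatives with respect to $\psi$ are $0$ and $D$. Differentiating the identities $E_\gamma S_k=0$ and $E_\gamma(\phi_k-m)=0$ along the path in $\gamma$ gives

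$$E(\partial S_k/\partial\gamma^{\rm T})=-\mathcal I_k,\qquad E(\partial\phi_k/\partial\gamma^{\rm T})=J_k,$$

where $\mathcal I_k=E(S_ks^{\rm T})$ and $J_k=E\{(m-\phi_k)s^{\rm T}\}$. The influence functions of $\hat\gamma_k$ and $\hat\psi_k$ are therefore

$$\mathcal I_k^{-1}S_k\qquad\text{and}\qquad -D^{-1}(\phi_k+J_k\mathcal I_k^{-1}S_k).$$

For $k=\infty$, these are the efficient influence functions. For finite $k$, they satisfy (S4) or its analogue for $\gamma$. By Lemma 3, they differ from the efficient ones by $O\{(1-c)^k\}$ in $L^2$. Equation (S5) and its analogue for $\gamma$ complete the proof. ∎

## References

Andrews, D. W. K. (2017). Examples of $L^2$-complete and boundedly-complete distributions. *Journal of Econometrics* 199, 213–220.

Baker, S. G., Rosenberger, W. F. and DerSimonian, R. (1992). Closed-form estimates for missing counts in two-way contingency tables. *Statistics in Medicine* 11, 643–657.

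Brown, C. H. (1990). Protecting against nonrandomly missing data in longitudinal studies. *Biometrics* 46, 143–155.

Chen, H., Simchi-Levi, D. and Xiong, R. (2026). AI-generated measurements for identification and inference with missing data: a weak shadow variable approach. arXiv:2602.16061.

Chen, H. Y. (2007). A semiparametric odds ratio model for measuring association. *Biometrics* 63, 413–421.

Chen, Y.-C. (2022). Pattern graphs: a graphical approach to nonmonotone missing data. *Annals of Statistics* 50, 129–146.

D'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154, 1–15.

Díaz, I. (2026). Longitudinal causal inference under informative missingness using the self-censoring model. arXiv:2610.09234.

Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

Glonek, G. F. V. (1999). On identifiability in models for incomplete binary data. *Statistics & Probability Letters* 41, 191–197.

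Li, W., Miao, W. and Tchetgen Tchetgen, E. J. (2023a). Non-parametric inference about mean functionals of non-ignorable non-response data without identifying the joint distribution. *Journal of the Royal Statistical Society B* 85, 913–935.

Li, Y., Miao, W., Shpitser, I. and Tchetgen Tchetgen, E. J. (2023b). A self-censoring model for multivariate nonignorable nonmonotone missing data. *Biometrics* 79, 3203–3214. arXiv:2207.08535.

Ma, W.-Q., Geng, Z. and Hu, Y.-H. (2003). Identification of graphical models for nonignorable nonresponse of binary outcomes in longitudinal studies. *Journal of Multivariate Analysis* 87, 24–45.

Malinsky, D., Shpitser, I. and Tchetgen Tchetgen, E. J. (2022). Semiparametric inference for nonmonotone missing-not-at-random data: the no self-censoring model. *Journal of the American Statistical Association* 117, 1415–1423.

Mattner, L. (1993). Some incomplete but boundedly complete location families. *Annals of Statistics* 21, 2158–2162.

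Miao, W., Liu, L., Li, Y., Tchetgen Tchetgen, E. J. and Geng, Z. (2024). Identification and semiparametric efficiency theory of nonignorable missing data with a shadow variable. *ACM/IMS Journal of Data Science* 1(2).

Nabi, R., Bhattacharya, R. and Shpitser, I. (2020). Full law identification in graphical models of missing data: completeness results. *Proceedings of ICML*. arXiv:2004.04872.

Newey, W. K. (1990). Semiparametric efficiency bounds. *Journal of Applied Econometrics* 5, 99–135.

Phung, T., Reese, K., Shpitser, I. and Bhattacharya, R. (2025). Recursive equations for imputation of missing not at random data with sparse pattern support. arXiv:2507.16107.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89, 846–866.

Sadinle, M. and Reiter, J. P. (2017). Itemwise conditionally independent nonresponse modelling for incomplete multivariate data. *Biometrika* 104, 207–220.

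Tchetgen Tchetgen, E. J., Robins, J. M. and Rotnitzky, A. (2010). On doubly robust estimation in a semiparametric odds ratio model. *Biometrika* 97, 171–180.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wang, Y., Liu, Y. and Luo, S. (2026). Selecting among missingness models for sequential outcomes with nonignorable nonresponse. arXiv:2608.09026.
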